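\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\C}{\mathcal C}
\newcommand{\Ch}{\hat{\mathcal C}}
\newcommand{\Qr}{\mathcal Q_{g,\mathbf d}[\mathbf r]}
\newcommand{\F}{\mathcal F_{(S)}}
\newcommand{\dd}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator*{\res}{res}

\title{Monodromy Generating Function for Poles of Arbitrary Order:\\ Exact Formula and Complete WKB Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Schr\"odinger equation on a Riemann surface of any genus, with a potential whose poles have arbitrary orders $\ge2$. We find an exact formula for the generating function of its monodromy map (the Yang--Yang function), in terms of the Bergman tau-function and integrals of recessive solutions along the Stokes lines. It gives a criterion for the monodromy map to be symplectic in the presence of irregular singularities. We then compute the WKB expansion of the generating function to all orders and prove that it is Borel summable. This extends [\textit{SIGMA} \textbf{19} (2023), 026, arXiv:2206.10578], where the criterion and three terms of the expansion were obtained for double poles.
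\end{abstract}

\section{Introduction}

Kawai \cite{Kaw} showed that the monodromy of the Schr\"odinger equation on a compact Riemann surface takes the canonical symplectic structure of $T^*\mathcal M_g$ to Goldman's structure on the character variety. Bertola, Korotkin and Norton \cite{BKN} recast this in terms of periods of a quadratic differential. Their approach was carried over to simple poles in \cite{Kor} and to double poles in \cite{BK}. The paper \cite{BK} also introduced the generating function of this symplectomorphism, a version of the Yang--Yang function of \cite{NRS}. It found the leading term of the WKB expansion and asked about the higher ones.

The work closest to ours is that of Klimov \cite{Kl}. For double poles, he characterized the base projective connections which make the monodromy map symplectic, and he computed three terms of the expansion. He left open the case of poles of order three or more in higher genus. For genus zero see \cite{BHH,BM}, and for related constructions in the theory of Joyce structures see \cite{Br,Moy}. Three terms of the analogous expansion for Fuchsian systems were found in \cite{BDK}. For particular equations on the sphere, the Yang--Yang function has been expressed through solutions of nonlinear integral equations \cite{BBRT,BRT}. Here we treat all genera and all pole orders $\ge2$, and we compute both the generating function itself and its whole expansion.

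Consider, on a compact Riemann surface $\C$ of genus $g$, the equation
\begin{equation}\label{eq}
\partial^2\phi+\big(\tfrac12S-Q\big)\phi=0
\end{equation}
for a $(-\frac12)$-differential $\phi$. The quadratic differential $Q$ has poles $z_1,\dots,z_n$, $n\ge1$, of orders $d_j\ge2$. It has at least one zero, and all its zeros are simple. Let $\Ch$ be the double cover $v^2=Q$. For $j\in J=\{j: d_j\text{ is even}\}$, the differential $v$ has residues $r_j$ and $-r_j$ at the preimages $z_j^{(1)}$ and $z_j^{(2)}$ of $z_j$. At double poles we exclude the resonant value $r_j^2=-1/4$.

Pairs $(\C,Q)$ with fixed $d_j$ and $r_j$ form a space $\Qr$. Its local coordinates are the periods $A_i,B_i$ of $v$ over skew-symmetric cycles $a_i^-,b_i^-$ with $a_i^-\circ b_j^-=\frac12\delta_{ij}$. As in \cite{Kl}, $\delta$ is the differential in the moduli and $\dd$ is the differential on the surface. Put
\[
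\langle w,w'\rangle=\sum_i\bigg(\oint_{b_i^-}w\oint_{a_i^-}w'-\oint_{a_i^-}w\oint_{b_i^-}w'\bigg),\qquad
\theta_{\rm hom}=\langle v,\delta v\rangle,\qquad \Omega_{\rm hom}=\delta\theta_{\rm hom}.
\]
To a family of quadratic differentials $T$ we attach the 1-form
\[
\Theta_{(T)}=\langle T/v,\delta v\rangle .
\]
The base projective connection $S$ may depend holomorphically on the whole pair $(\C,Q)$. Writing $S_B$ for the Bergman projective connection, we assume that
\begin{equation}\label{poles}
S-S_B\ \text{has poles only at the points $z_j$, of order at most }\lceil d_j/2\rceil .
\end{equation}
For $d_j=2$ this is the pole condition of \cite{Kl}.

The monodromy map $\F$ sends $(\C,Q)$ to the framed local system of \eqref{eq}, which records the monodromy and the Stokes data \cite{AB}. The space of framed local systems carries the Fock--Goncharov Poisson structure \cite{FG}, which is Goldman's structure when all $d_j=2$. In the homological shear coordinates $\rho_l$, recalled in Section~\ref{s31}, its symplectic form and a potential are
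\[
\Omega_G=2\sum_i\delta\rho_{a_i^-}\wedge\delta\rho_{b_i^-}=-\delta\theta_G,\qquad
\theta_G=\sum_i\big(\rho_{b_i^-}\delta\rho_{a_i^-}-\rho_{a_i^-}\delta\rho_{b_i^-}\big).
\]
All statements below are local, and refer to the open set where the shear coordinates are defined. The first one settles the problem left open in \cite{Kl}.

\begin{Theorem}\label{T1}
For any genus and any orders $d_j\ge2$,
\[
\F^*\Omega_G+\Omega_{\rm hom}=\tfrac12\,\delta\Theta_{(S-S_B)}.
\]
In particular, $\F^*\Omega_G=-\Omega_{\rm hom}$ if and only if $\Theta_{(S-S_B)}$ is closed.
\end{Theorem}

The bound in \eqref{poles} cannot be raised in general (Remark~\ref{sharp}). When $\Theta_{(S-S_B)}=\delta\hat G_{(S-S_B)}$, the generating function is defined, up to a constant on $\Qr$, by
\[
\delta\mathcal G=\F^*\theta_G-\theta_{\rm hom}.
\]
Our main result integrates this equation, with no small parameter. Three Stokes lines $\gamma_1,\gamma_2,\gamma_3$ leave each zero $x$ of $Q$; we number them counterclockwise. Let $\phi_a$ be the solution which is recessive along $\gamma_a$. Normalize these solutions by the Wronskian conditions $W(\phi_a,\phi_{a+1})=1$, and put $\psi_a=\phi_a\sqrt v$.

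\begin{Theorem}\label{T2}
For every $S$ satisfying \eqref{poles},
\begin{equation}\label{master}
\F^*\theta_G-\theta_{\rm hom}=-\tfrac12\Theta_{(S-S_B)}+\delta\Big({-12\pi\ii}\log\tau_B+\sum_xI_x+\mathcal B\Big).
\end{equation}
Here $\tau_B$ is the Bergman tau-function,
\begin{equation}\label{Ix}
I_x=\frac16\sum_{a\in\mathbb Z/3}\int_{\gamma_a}\log(\psi_1\psi_2\psi_3)\,\dd\log\frac{\psi_{a+1}}{\psi_{a-1}},
\end{equation}
with the contours displaced as in Section~\ref{s32}, and $\mathcal B$ is the explicit finite sum \eqref{B} of logarithms and residues. Thus, in the symplectic case,
\[
\mathcal G=-\tfrac12\hat G_{(S-S_B)}-12\pi\ii\log\tau_B+\sum_xI_x+\mathcal B .
\]
\end{Theorem}

Next we introduce a small parameter, as in \cite{Kl}:
\begin{equation}\label{eqh}
\partial^2\phi+\Big(\frac12S_B-\frac{Q_1}{\hbar}-\frac{Q}{\hbar^2}\Big)\phi=0.
\end{equation}
Here $Q_1$ is a holomorphic family of quadratic differentials with poles as in \eqref{poles}. Let $P=\sum_{m\ge-1}\hbar^mv_m$, $v_{-1}=v$, be the formal skew-symmetric differential for which $P^{-1/2}\exp(\pm\int P)$ solve \eqref{eqh}. Let $S_v=\{\int v,\cdot\}$ be the Schwarzian projective connection, and set
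\[
q=\frac{S_B-S_v}{2Q},\qquad
k_j(\hbar)=\begin{cases}\hbar^{-1}\sqrt{1+\hbar^2/(4r_j^2)},&d_j=2,\\ \hbar^{-1},&d_j\ge3,\end{cases}
\qquad
\mathcal R(w)=\frac{\pi\ii}{2}\sum_o\res_o\Big(v\int_ow\Big).
\]
In the last sum $o$ runs over the points of $\Ch$ lying over the poles of order $\ge3$. We denote by $\kappa_j$ the contour from $z_j^{(2)}$ to $z_j^{(1)}$ having zero intersection with all $a_i^-,b_i^-$.

\begin{Theorem}\label{T3}
Let $Q$ have no saddle trajectories, and let $\Theta_{(Q_1)}=\delta\hat G_{(Q_1)}$. Choose the branches of the $\rho_l$ as in Proposition~\ref{borel}. Then, as $\hbar\to0^+$, the generating function of \eqref{eqh} has the expansion
\begin{equation}\label{all}
\mathcal G(\hbar)\sim\frac{\hat G_{(Q_1)}}{\hbar}-12\pi\ii\log\tau_B+\mathcal R\Big(\frac{Q_1}{\hbar v}-qv\Big)
+\pi\ii\sum_{j\in J}r_jk_j(\hbar)\int_{\kappa_j}\big(P-k_j(\hbar)v\big)+\sum_{m\ge1}\hbar^mE_m,
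\end{equation}
where
\begin{equation}\label{Em}
E_m=\frac{\pi\ii}{m}\sum_{x}\ \sum_{l=-1}^{m+1}l\,\res_x\Big(v_{m-l}\int v_l\Big),
\end{equation}
the residues being taken on $\Ch$ at the zeros of $Q$. More precisely, if both sides of \eqref{all} are normalized to vanish at one point of $\Qr$, then the series is Borel summable, locally uniformly in the moduli, and its Borel sum is $\mathcal G(\hbar)$.
\end{Theorem}

When all $d_j=2$, the coefficients of $\hbar^{-1},\hbar^0,\hbar^1$ in \eqref{all} are the three terms found in \cite{Kl}; see Section~\ref{s43}.

Several ideas come from earlier work. Writing a generating function as an action evaluated on solutions goes back to Zograf and Takhtajan \cite{ZT}, and integrands of the type $\log f\,\dd\log g$ are suggested by the $K_2$-description of the symplectic form in \cite{FG}. The local 1-form in Lemma~\ref{local} is of the Alekseev--Shatashvili type \cite{AS}, and its proof is an infinitesimal form of the reduction to the Airy equation \cite{AKT}. Lemma~\ref{tau} and Proposition~\ref{borel} adapt known results; we prove them in the form needed here.

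Section~\ref{s2} sets up the variational calculus on $\Qr$. Theorems~\ref{T2} and~\ref{T1} are proved in Section~\ref{s3}, and Theorem~\ref{T3} in Section~\ref{s4}.

\section{Spaces of quadratic differentials with poles of arbitrary order}\label{s2}

\subsection{Canonical double cover and period coordinates}

The cover $\Ch\to\C$ is branched at the zeros of $Q$ and at its poles of odd order. Let $\mu$ be its involution and $\hat Z$ the preimage of the set of poles. The zeros of $Q$ and the points of $\hat Z$ will be called \emph{special}. Near a zero $x$ we use the coordinate $\xi=(\int_xv)^{2/3}$ on $\C$.

Let $H_-$ and $H_-^*$ be the skew-symmetric parts of $H_1(\Ch\setminus\hat Z;\mathbb C)$ and $H_1(\Ch,\hat Z;\mathbb C)$. They are dual under intersection, and have the bases $\{a_i^-,b_i^-,t_j^-\}$ and $\{a_i^-,b_i^-,\kappa_j\}$, $j\in J$. Here $t_j^-$ is half the difference of the small positive loops around $z_j^{(1)}$ and $z_j^{(2)}$. The class $\kappa_j$ is determined by $\partial\kappa_j=z_j^{(1)}-z_j^{(2)}$ and $\kappa_j\circ a_i^-=\kappa_j\circ b_i^-=0$. We represent it by a chain avoiding the other special points. The periods of $v$ over $H_-$ are local coordinates on the space of pairs $(\C,Q)$ \cite[Theorem~4.12]{BS}, so $A_i,B_i$ are local coordinates on $\Qr$.

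\subsection{Variational formulas}\label{s22}

We place all nearby differentials on one smooth surface. Fix a point of $\Qr$ with periods $A_i^0,B_i^0$. Choose smooth closed skew-symmetric 1-forms $\alpha_i,\alpha_i'$ which vanish near the special points, are dual to $a_i^-,b_i^-$, and have zero integrals over all $\kappa_j$. For $(A,B)$ close to $(A^0,B^0)$, the local primitives of
\[
v+\sum_i\big((A_i-A_i^0)\alpha_i+(B_i-B_i^0)\alpha_i'\big)
\]
define a complex structure. The square of this form is then the point of $\Qr$ with periods $A_i,B_i$.

From now on $\delta$ is taken at a fixed point of the smooth surface. In computations we regard it as the derivative along a constant vector field, so it commutes with $\dd$. By construction,
\begin{equation}\label{triv}
\delta v=0\ \text{ near the special points},\qquad \int_{\kappa_j}\delta v=0.
\end{equation}
Near the special points the complex structure does not vary, so the variation of a meromorphic object is meromorphic there.

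\begin{Lemma}\label{RBI}
Let $w,w'$ be closed skew-symmetric 1-forms on $\Ch$, smooth away from the special points and meromorphic near them. Assume that $w'$ is holomorphic at $\hat Z$. Then
\[
\langle w,w'\rangle=-\frac12\int_{\Ch}w\wedge w'+\pi\ii\sum_{o\ {\rm special}}\res_o\Big(w\int_ow'\Big)+\pi\ii\sum_{j\in J}\Big(\res_{z_j^{(1)}}w\Big)\int_{\kappa_j}w'.
\]
Here the primitive $\int_ow'$ is skew-symmetric if $o$ is a zero of $Q$, and vanishes at $o$ if $o\in\hat Z$.
\end{Lemma}

\begin{proof}
Skew-symmetric forms have no residues at branch points, so the primitives exist. If $w'$ vanishes near the special points, the formula is Poincar\'e duality between $H_-$ and $H_-^*$, written in the above bases. In general, apply this case to $w'-\sum_o\dd(\chi_o\int_ow')$, where $\chi_o$ is a $\mu$-symmetric system of cut-off functions equal to $1$ near $o$. The integrals over $a_i^-,b_i^-,\kappa_j$ do not change. By Stokes' theorem, $\int w\wedge\dd(\chi_o\int_ow')=2\pi\ii\res_o(w\int_ow')$.
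\end{proof}

In particular, by \eqref{triv},
\begin{equation}\label{pairv}
\langle w,\delta v\rangle=-\frac12\int_{\Ch}w\wedge\delta v.
\end{equation}

\subsection{Bergman tau-function}

Let $B(x,y)$ be the normalized canonical bidifferential of $\C$, and put $b(x,y)=B(x,y)/(v(x)v(y))$. The regular part of $B$ on the diagonal is $S_B/6$. Hence, in the flat coordinate $z=\int v$,
\begin{equation}\label{bdiag}
b(x,y)=(z(x)-z(y))^{-2}+\tfrac13q(x)+O(z(x)-z(y)).
\end{equation}
Following \cite{BK,Kl}, we define $\tau_B$ on $\Qr$ by
\begin{equation}\label{deftau}
12\pi\ii\,\delta\log\tau_B=\langle qv,\delta v\rangle .
\end{equation}
The compatibility argument of \cite{KK} does not depend on the orders of the poles. We recall it.

\begin{Lemma}\label{tau}
The form $\langle qv,\delta v\rangle$ is closed.
\end{Lemma}

\begin{proof}
For a loop $c$ on $\Ch$ avoiding the special points, define a vector field by $\partial_c\oint_lv=(c-\mu c)\circ l$. These fields commute and span the tangent space. The only nonzero residues of $qv$ are the constants $\mp1/(4r_j)$ over the double poles. Therefore $\langle qv,\partial_cv\rangle=-\oint_cqv+{\rm const}$, and we must show that $\partial_c\oint_{c'}qv$ is symmetric in $c,c'$.

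The field $\partial_c$ cuts $\C$ along the image of $c$ and reglues it with a shift of $z$. At fixed flat coordinates one has the classical formula
\[
\partial_cb(x,y)=\frac1{2\pi\ii}\oint_cb(x,\cdot)\,b(\cdot,y)\,v
\]
(see \cite{KK,BKN}), in which the poles of $Q$ play no role. By \eqref{bdiag},
\[
\partial_c\oint_{c'}qv=\frac3{2\pi\ii}\oint_{c'}v(x)\oint_cb^2(x,y)v(y)+\sum_o\epsilon_o\,q(o).
\]
The sum runs over the transversal intersections of $c-\mu c$ with $c'$, with indices $\epsilon_o$, and accounts for the shift of the limits of integration.

Near such an intersection, $b^2=(z-z')^{-4}+\frac23q(o)(z-z')^{-2}$ plus an integrable term. The operation $\oint_{c'}\oint_c-\oint_c\oint_{c'}$ gives $0$ on $(z-z')^{-4}$ and $-2\pi\ii\epsilon_o$ on $(z-z')^{-2}$, as one checks on the segments $[-1,1]$ and $[-\ii,\ii]$. So antisymmetrization in $c,c'$ turns the double integral term into $-2\sum\epsilon_oq(o)$ and the last sum into $2\sum\epsilon_oq(o)$.
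\end{proof}

\section{Monodromy map}\label{s3}

\subsection{Stokes graph and homological shear coordinates}\label{s31}

For a function $f$ we write $f'=\dd f/v$. In terms of $\psi=\phi\sqrt v$, equation \eqref{eq} reads
\begin{equation}\label{flat}
\psi''=u\psi,\qquad u=1-q-\frac{S-S_B}{2Q},
\end{equation}
and $W(\phi_1,\phi_2)=\psi_1\psi_2'-\psi_1'\psi_2$. Put $k_j^2=1+1/(4r_j^2)$ if $d_j=2$, and $k_j=1$ otherwise. By \eqref{poles}, the differential $(u-k_j^2)v$ is holomorphic over $z_j$.

For all but countably many $\vartheta\in(-\frac\pi2,\frac\pi2)$, the differential $e^{-2\ii\vartheta}Q$ has no saddle trajectories and $\operatorname{Re}(e^{\ii\vartheta}k_j)\ne0$ for all $j$. Fix such a $\vartheta$, and choose the signs of the $k_j$ so that $\operatorname{Re}(e^{\ii\vartheta}k_j)>0$. If $Q$ itself has no saddle trajectories, then $r_j^2\notin\mathbb R_-$ at the double poles, and we take $\vartheta=0$.

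A \emph{Stokes line} $\gamma$ is a curve leaving a zero $x$ along which a branch $z_\gamma$ of $\int_xv$ lies in $e^{\ii\vartheta}\mathbb R_+$. It ends at a pole $z_j$, and we put $k_\gamma=k_j$. The Stokes lines cut $\C$ into \emph{cells}, each of which is a strip or a half-plane in the flat coordinate \cite[Section~3]{BS}. The strips correspond to the interior edges $e$ of an ideal triangulation.

We use the following notation in a cell. The cell lies to the left of the line $z\in e^{\ii\vartheta}\mathbb R$. There is a zero $x$ at $z=0$, and the Stokes lines $\gamma_1,\gamma_2$ leave it in the directions $e^{\ii\vartheta},-e^{\ii\vartheta}$. A strip has a zero $x'$ at a point $z=Z_e$ of its other side, with Stokes lines $\gamma_{1'},\gamma_{2'}$ in the same two directions. Cells are treated as abstract discs, so different parts of a boundary may coincide on $\C$.

Let $l_e$ be the cycle which doubly covers the segment $[x,x']$, with $\oint_{l_e}v=2Z_e$. These cycles form a basis of $H_-$ \cite[Lemma~3.2]{BS}. The dual basis $\hat e$ of $H_-^*$ consists of the skew-symmetric parts of the lifted middle lines of the strips. Thus $\kappa_j=\sum_e(\kappa_j\circ l_e)\hat e$.

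Each Stokes line $\gamma$ carries a recessive solution $\phi_\gamma$, unique up to a factor. The shear coordinates are defined when $\phi_1$ and $\phi_2$ are independent in every strip; in a half-plane this is automatic. We then normalize the three solutions at each zero by $W(\phi_a,\phi_{a+1})=1$. This determines them up to a common sign, and implies $\phi_1+\phi_2+\phi_3=0$. In a strip,
\begin{equation}\label{shear}
\phi_{1'}=\pm e^{\zeta_e}\phi_1,\qquad \phi_{2'}=\mp e^{-\zeta_e}\phi_2,\qquad
e^{2\zeta_e}=-\frac{W(\phi_1,\phi_3)W(\phi_2,\phi_{3'})}{W(\phi_2,\phi_3)W(\phi_1,\phi_{3'})}.
\end{equation}
This cross-ratio is the Fock--Goncharov coordinate of $e$. Fix any branches of the $\zeta_e$, put $\rho_{l_e}=2\zeta_e$, and extend $\rho$ linearly to $H_-$. We normalize the Fock--Goncharov bracket as in \cite{BK}, so that $\{\rho_l,\rho_{l'}\}=l\circ l'$. Its Casimirs are the $\rho_{t_j^-}$, and the symplectic form on its leaves is $\Omega_G$.

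\subsection{Terms of the exact formula}\label{s32}

\emph{Normalization at the poles.} Lift $\gamma$ to the sheet where $v=\dd z_\gamma$, and expand the skew-symmetric part of the lift in the basis $a_i^-,b_i^-,\kappa_j$. Replacing these classes by $A_i,B_i,0$ gives a linear function $N_\gamma$ of the periods. By \eqref{triv}, $\delta(z_\gamma-N_\gamma)=0$ near the pole. Define $\tilde\psi_\gamma$ and $\Lambda_\gamma$ by
\[
\tilde\psi_\gamma=e^{\Lambda_\gamma}\psi_\gamma\sim e^{-k_\gamma(z_\gamma-N_\gamma)}\quad\text{along }\gamma.
\]
For a strip, put $W_e=e^{\Lambda_1+\Lambda_2}$. Up to a root of unity, this is the Wronskian of $\tilde\psi_1$ and $\tilde\psi_2$.

We shall use the classical Liouville--Green estimates \cite[Chapter~6]{Ol} in the following form.
\begin{itemize}
\item[(a)] The above asymptotics holds in any half-strip parallel to $\gamma$. There, a solution whose Wronskian with $\tilde\psi_\gamma$ is $1$ is asymptotic to $(2k_\gamma)^{-1}e^{k_\gamma(z_\gamma-N_\gamma)}$.
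\item[(b)] If $d_j\ge3$, then $u-1=O(|z_\gamma|^{-1-\epsilon})$ for some $\epsilon>0$, and in closed subsectors of $|\arg z_\gamma|<3\pi/2$,
\[
\log\tilde\psi_\gamma=-(z_\gamma-N_\gamma)-h+O(|z_\gamma|^{-1-\epsilon}),\qquad h=\frac12\int_{z_j}(u-1)v,\quad v=\dd z_\gamma.
\]
\end{itemize}
The estimates are locally uniform in the moduli. By Cauchy's inequalities they may be differentiated in $z$ and in the moduli. At double poles we put $h=0$.

\emph{Contours.} The three Stokes lines at a zero $x$ form a tripod. Move it by a small isotopy, trivial near the poles, so that it misses $x$ and the zeros of $\phi_1\phi_2\phi_3$. The point $x$ now lies inside one of the three adjacent cells. Since at most one $\phi_a$ vanishes at $x$, we can arrange that the two solutions of that cell do not vanish there. Let $\Phi_x$ be the value of their product at $x$ in the coordinate $\xi$.

From now on Stokes lines and cells mean the displaced ones, and we keep them fixed when the moduli vary. In \eqref{Ix}, $\sqrt v$ and $\log(\psi_1\psi_2\psi_3)$ are taken continuous on the tripod. The integrals converge, because $\psi_{a+1}/\psi_{a-1}=-1-\psi_a/\psi_{a-1}$ tends to $-1$ exponentially along $\gamma_a$.

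\emph{Zeros of the solutions.} By (a) and (b), the two solutions $\tilde\psi_1,\tilde\psi_2$ of a cell have finitely many zeros in it, say $n_1$ and $n_2$. Let $\mathcal Z$ be the set of all these zeros, over all cells. For $y\in\mathcal Z$, let $\tilde\psi'(y)$ be the derivative of the solution which vanishes at $y$.

\emph{Constants.} Define three numbers $\lambda_a$ at each zero by
\begin{equation}\label{lambda}
\lambda_a+\lambda_{a+1}=\lim\bigg(\frac12\int_{y_{a+1}}^{y_a}\dd\log\frac{\psi_{a+1}}{\psi_a}-k_{\gamma_a}z_{\gamma_a}(y_a)-k_{\gamma_{a+1}}z_{\gamma_{a+1}}(y_{a+1})\bigg).
\end{equation}
The integral is taken along the tripod, and $y_a\in\gamma_a$ tends to the pole. For a strip, put
\[
\zeta_e^\circ=\lambda_1-\lambda_{1'}+k_{\gamma_1}Z_e+\pi\ii n_1,\qquad
c_e=\zeta_e-\zeta_e^\circ+\frac12\sum_{j\in J}(\kappa_j\circ l_e)\,\rho_{t_j^-}.
\]
The next lemma shows that the $c_e$ are constants. They record the choice of the branches of $\zeta_e$ and of the cycles $a_i^-,b_i^-$.

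\begin{Definition}
The term $\mathcal B$ in Theorem~\ref{T2} is
\begin{equation}\label{B}
\mathcal B=\frac{\pi\ii}4\sum_x\log\Phi_x+\pi\ii\sum_{y\in\mathcal Z}\log\tilde\psi'(y)+\sum_ec_e\log W_e+\mathcal R\big((u-1)v\big).
\end{equation}
\end{Definition}

\subsection{Computation of the generating function}

We first express $\theta_G$ through the Wronskians $W_e$. Write $\beta_\gamma=\delta\Lambda_\gamma$.

\begin{Lemma}\label{L1}
In a strip, $\delta\zeta_e=\beta_1-\beta_{1'}=\beta_{2'}-\beta_2$. In a half-plane, $\beta_1+\beta_2=0$. The quantities $\rho_{t_j^-}$ and $c_e$ are locally constant on $\Qr$, and
\begin{equation}\label{thetaW}
\F^*\theta_G=\sum_e(\zeta_e^\circ+c_e)\,\delta\log W_e .
\end{equation}
\end{Lemma}

\begin{proof}
In a strip, the ratios $\tilde\psi_{1'}/\tilde\psi_1$ and $\tilde\psi_{2'}/\tilde\psi_2$ do not depend on the moduli, because $\delta(z_\gamma-N_\gamma)=0$. Together with \eqref{shear} this gives the first claim. In a half-plane, (b) applies to both solutions and shows that the Wronskian of $\tilde\psi_1,\tilde\psi_2$ is constant. This gives the second claim.

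By (a) and \eqref{lambda}, $\delta\lambda_\gamma=\beta_\gamma-k_\gamma\delta N_\gamma$. Since $z_{\gamma_1}=z_{\gamma_{1'}}+Z_e$, we have $\delta N_1-\delta N_{1'}=\delta Z_e$. Hence $\delta\zeta_e^\circ=\beta_1-\beta_{1'}=\delta\zeta_e$.

Assign $\beta_\gamma$ to the lift of $\gamma$ on which $v=\dd z_\gamma$, and $-\beta_\gamma$ to the other lift. The first two claims say that this is a cocycle for the cell decomposition of $\Ch$ by the lifted (undisplaced) Stokes lines. Represent it by a smooth closed skew-symmetric form $\beta$ which vanishes near the special points. Then
\[
\oint_{l_e}\beta=2\delta\zeta_e,\qquad \int_{\hat e}\beta=\beta_1+\beta_2=\delta\log W_e.
\]
So $\beta$ has periods $\delta\rho_l$. In particular $\delta\rho_{t_j^-}=0$, and therefore $\delta c_e=0$.

The periods $\rho_l$ are those of the skew-symmetric form $w$ equal to $\zeta_e\,\dd\chi$ in each strip and to $0$ in the half-planes. Here $\chi$ is a function of $\operatorname{Im}(e^{-\ii\vartheta}z)$ which increases from $0$ to $1$ inside the strip. Thus $\int_{\Ch}w\wedge\beta=-2\sum_e\zeta_e\,\delta\log W_e$. For $w'=\beta$, Lemma~\ref{RBI} involves only the cohomology class of $w$, and it gives
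\[
\F^*\theta_G=\langle w,\beta\rangle=\sum_e\zeta_e\,\delta\log W_e+\frac12\sum_{j\in J}\rho_{t_j^-}\int_{\kappa_j}\beta .
\]
This is \eqref{thetaW}.
\end{proof}

The proof of Theorem~\ref{T2} rests on the following 1-form, attached to a family of solutions of \eqref{flat}:
\[
\sigma(\psi)=\frac{\delta(\psi')}{\psi}\,v .
\]
It does not depend on the branch of $\sqrt v$, so it is a form on $\C$. If $c$ depends only on the moduli, then
\begin{equation}\label{scale}
\sigma(c\psi)=\sigma(\psi)+\delta\log c\ \dd\log\psi .
\end{equation}
We abbreviate $\sigma(\psi_a)$ to $\sigma_a$.

\begin{Lemma}\label{L2}
\begin{enumerate}
\item[\rm1.] $\dd\sigma(\psi)=u\,\delta v\wedge v$.
\item[\rm2.] At a zero $y$ of $\psi$ with $Q(y)\ne0$, the form $\sigma(\psi)$ has residue $\delta\log\psi'(y)$. At a zero $x$ of $Q$ with $\phi(x)\ne0$, it has residue $\frac14\delta\log\phi(x)$, where $\phi$ is written in the coordinate $\xi$.
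\item[\rm3.] $\displaystyle\sum_{a}\int_{\gamma_a}(\sigma_{a+1}-\sigma_{a-1})=-2\,\delta I_x$.
\end{enumerate}
\end{Lemma}

Here the residue of a smooth form with an isolated singularity is the limit of $\frac1{2\pi\ii}\oint$ over shrinking circles.

\begin{proof}
1. Varying $\dd\psi'=u\psi v$ gives $\dd\delta\psi'=\delta(u\psi)v+u\psi\,\delta v$. Since $\dd v=0$ and $\dd\psi\wedge v=0$, we get $\dd\sigma=\psi^{-1}\dd\delta\psi'\wedge v=u\,\delta v\wedge v$.

2. The residue at $y$ is $(\delta\psi')(y)/\psi'(y)$. The motion of $y$ does not contribute to the variation of $\psi'(y)$, because $\dd\psi'=u\psi v$ vanishes at $y$. Near $x$ we have $\delta v=0$, so $\sigma=\dd\delta\psi/\psi$, and $\psi={\rm const}\cdot\xi^{1/4}\phi(\xi)$.

3. Put $\ell_a=\log\psi_a$. Vary the constant $\psi_a\psi_b'-\psi_a'\psi_b$ and multiply by $v/(\psi_a\psi_b)$. The result is
\[
\delta\ell_b\,\dd\ell_a-\delta\ell_a\,\dd\ell_b=\sigma_b-\sigma_a .
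\]
With $L=\ell_1+\ell_2+\ell_3$ and $m_a=\ell_{a+1}-\ell_{a-1}$, this gives $\delta m_a\,\dd L-\delta L\,\dd m_a=3(\sigma_{a+1}-\sigma_{a-1})$. Therefore
\[
\delta(L\,\dd m_a)=\dd(L\,\delta m_a)-3(\sigma_{a+1}-\sigma_{a-1}).
\]
Integrate over $\gamma_a$ and sum over $a$. The boundary terms vanish at the poles, where $\delta m_a$ decays exponentially. They cancel at the vertex, because $\sum m_a=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Cut each Stokes line at a point $y_\gamma$ with $|z_\gamma(y_\gamma)|=R$, and put $M_\gamma=k_\gamma z_\gamma(y_\gamma)+\lambda_\gamma$. Close each truncated strip by two segments and each truncated half-plane by an arc of radius about $R$. We call these pieces \emph{ends}. In each cell we apply Stokes' theorem to $\sigma=\sigma_1+\sigma_2$, and we omit terms which tend to $0$ as $R\to\infty$. Put $\Pi=\frac12\dd\log(\psi_2/\psi_1)$.

\emph{Interior of a cell $D$.} By Lemma~\ref{L2}, and since $\psi_a=e^{-\Lambda_a}\tilde\psi_a$,
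\begin{equation}\label{inside}
\oint_{\partial D}\sigma=2\int_Du\,\delta v\wedge v+\delta\bigg(\frac{\pi\ii}2\sum_{x\in D}\log\Phi_x+2\pi\ii\sum_{y\in\mathcal Z\cap D}\log\tilde\psi'(y)\bigg)-2\pi\ii(n_1\beta_1+n_2\beta_2).
\end{equation}
If the zero $x'$ lies in $D$, we use here that $\phi_{1'}\phi_{2'}=-\phi_1\phi_2$.

\emph{Boundary of a strip.} The integrals of $\Pi$ over the four sides, in positive order, are
\begin{align*}
\int_{y_2}^{y_1}\Pi&=M_1+M_2,& \int_{y_1}^{y_{1'}}\Pi&=M_{1'}-M_1+\zeta_e^\circ-\pi\ii n_1,\\
\int_{y_{1'}}^{y_{2'}}\Pi&=-M_{1'}-M_{2'},& \int_{y_{2'}}^{y_2}\Pi&=M_{2'}-M_2-\zeta_e^\circ+\pi\ii n_2.
\end{align*}
The first and the third are \eqref{lambda}. The second follows from $\Pi\sim k_{\gamma_1}\dd z$ and the definition of $\zeta_e^\circ$. The fourth follows from the argument principle, $\oint\Pi=\pi\ii(n_2-n_1)$.

On the third side, $\sigma=\sigma_{1'}+\sigma_{2'}+2\delta\zeta_e\,\Pi$ by \eqref{shear} and \eqref{scale}. Near the poles $\delta v=0$, so $\sigma_a=\dd\delta\ell_a+\delta\ell_a\,\dd\ell_a$. Then (a) gives $\sigma=2\beta_1\Pi+o(1)\dd z$ on the second side and $\sigma=-2\beta_2\Pi+o(1)\dd z$ on the fourth. Both have bounded length. Using $\delta\zeta_e=\beta_1-\beta_{1'}=\beta_{2'}-\beta_2$, we find
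\begin{align}
\oint_{\partial D}\sigma={}&\int_{y_2}^{y_1}(\sigma_1+\sigma_2)+\int_{y_{1'}}^{y_{2'}}(\sigma_{1'}+\sigma_{2'})+2\zeta_e^\circ\,\delta\log W_e-2\pi\ii(n_1\beta_1+n_2\beta_2)\nonumber\\
&+2\big(\beta_2M_2-\beta_1M_1+\beta_{1'}M_{1'}-\beta_{2'}M_{2'}\big).\label{strip}
\end{align}

\emph{Boundary of a half-plane.} On the arc, (b) gives $\sigma=2\beta_1\Pi+2\,\delta h\,v+O(R^{-1-\epsilon})\dd z$. By the argument principle, the integral of $\Pi$ over the arc is $\pi\ii(n_2-n_1)-M_1-M_2$. Since $\beta_2=-\beta_1$,
\begin{equation}\label{half}
\oint_{\partial D}\sigma=\int_{y_2}^{y_1}(\sigma_1+\sigma_2)+2\int_{\rm arc}\delta h\,v-2\pi\ii(n_1\beta_1+n_2\beta_2)+2\big(\beta_2M_2-\beta_1M_1\big).
\end{equation}

\emph{Summation.} Equate \eqref{inside} with \eqref{strip} or \eqref{half}, and sum over the cells. The terms containing $n_1,n_2$ cancel in each cell. Every Stokes line is traversed once outwards and once inwards. Hence the terms $\beta_\gamma M_\gamma$ cancel, and the integrals along the tripod at $x$ add up to
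\[
\sum_a\int_{\gamma_a}\big((\sigma_a+\sigma_{a+1})-(\sigma_{a-1}+\sigma_a)\big)=-2\,\delta I_x .
\]
The integrals of $\delta h\,v$ over the ends of the strips tend to $0$, so we may include them. All ends together form one clockwise loop around each pole, and $hv$ is a meromorphic form on $\C$ near the pole. Their total contribution is therefore $-4\pi\ii\,\delta\sum_j\res_{z_j}(hv)=-2\,\delta\mathcal R((u-1)v)$. Finally, $\int_\C u\,\delta v\wedge v=\langle uv,\delta v\rangle$ by \eqref{pairv}. We obtain
\[
\sum_e\zeta_e^\circ\,\delta\log W_e=\langle uv,\delta v\rangle+\delta\Big(\sum_xI_x+\mathcal B-\sum_ec_e\log W_e\Big).
\]
By \eqref{thetaW}, this says $\F^*\theta_G=\langle uv,\delta v\rangle+\delta(\sum_xI_x+\mathcal B)$. By \eqref{flat} and \eqref{deftau},
\[
\langle uv,\delta v\rangle=\theta_{\rm hom}-12\pi\ii\,\delta\log\tau_B-\tfrac12\Theta_{(S-S_B)},
\]
and \eqref{master} follows.
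\end{proof}

\subsection{Admissible projective connections}

\begin{proof}[Proof of Theorem~\ref{T1}]
By Lemma~\ref{L1}, $\F$ maps $\Qr$ locally into one symplectic leaf. Apply the exterior derivative to \eqref{master}, and use $\delta\theta_G=-\Omega_G$ and $\delta\theta_{\rm hom}=\Omega_{\rm hom}$.
\end{proof}

\begin{Remark}\label{sharp}
The criterion can fail if the order allowed in \eqref{poles} is raised by one. On the sphere with affine coordinate $y$, take $Q=(y^3+ay+b)\dd y^2$. Then $S_B=0$ and $d_1=7$. By Legendre's relation, $\omega=\langle\partial_av,\partial_bv\rangle$ is a nonzero constant, and $\Omega_{\rm hom}=2\omega\,\delta a\wedge\delta b$. For a small constant $c\ne0$, let $S=-2c(ay-b)\dd y^2$. Its pole has order $5=\lceil7/2\rceil+1$, and the form $\Theta_{(S)}=-4c\,\omega\,\delta(ab)$ is closed. However, $\F$ is the composition of $(a,b)\mapsto((1+c)a,(1-c)b)$ with $\mathcal F_{(S_B)}$. Hence $\F^*\Omega_G=-(1-c^2)\Omega_{\rm hom}$.
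\end{Remark}

\section{Complete WKB expansion of the monodromy generating function}\label{s4}

\subsection{WKB approximation of the Schr\"odinger equation}

In this section $\vartheta=0$, and $v^2=Q$ does not depend on $\hbar$. Equation \eqref{eqh} becomes
\[
\psi''=u\psi,\qquad u=\hbar^{-2}+p\hbar^{-1}-q,\qquad p=Q_1/Q.
\]
Write $P=sv$ and $f=\log(\hbar s)$. The functions $s^{-1/2}\exp(\pm\int P)$ are formal solutions if and only if
\begin{equation}\label{ric}
u=s^2+\tfrac14(f')^2-\tfrac12f'' .
\end{equation}
This determines $s=\hbar^{-1}+s_0+\hbar s_1+\cdots$ recursively. The $s_m$ are meromorphic functions on $\C$, and
\begin{equation}\label{first}
s_0=\frac p2,\qquad s_1=-\frac q2-\frac{p^2}8,\qquad s_2=\frac{pq}4+\frac{p^3}{16}+\frac{p''}8 .
\end{equation}

\begin{Lemma}\label{atpoles}
At a point $o\in\hat Z$ over $z_j$, the coefficients of $s$, of $f$ and of $P-k_j(\hbar)v$ are holomorphic. If $d_j\ge3$, then
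\[
\res_o\Big(\frac v\hbar\int_o\Big(P-\frac v\hbar\Big)\Big)=\frac12\res_o\Big(v\int_o\Big(\frac p\hbar-q\Big)v\Big).
\]
\end{Lemma}

\begin{proof}
Let $N$ be the order of the pole of $v$ at $o$. Then $u-k_j(\hbar)^2$ vanishes to order at least $N$, and so does $F'$ for any holomorphic $F$. The first claim follows from \eqref{ric} by induction on the power of $\hbar$.

If $d_j\ge3$, then $N\ge2$ and $f$ vanishes to order $N$. So $(f')^2$ and $f''$ vanish to order at least $3N-2\ge2N$. Hence $s-\hbar^{-1}-\frac\hbar2(u-\hbar^{-2})$ vanishes to order $2N$, and does not contribute to the residue.
\end{proof}

Call a function of small $\hbar>0$ and of holomorphic parameters \emph{summable} if it is a polynomial in $\hbar^{-1}$ plus $\int_0^\infty e^{-\tau/\hbar}F(\tau)\dd\tau$. Here $F$ must be holomorphic, with $|F|\le Ce^{C|\tau|}$, in an $\epsilon$-neighbourhood of $\mathbb R_+$, locally uniformly in the parameters. Such a function is the Borel sum of its asymptotic series. The class is closed under products, under substitution into convergent power series, and under differentiation and integration in the parameters.

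The next statement was proved by Allegretti \cite{Al} for a different base connection. We include a proof because we need the term $Q_1$ and uniformity in the moduli. Its analytic part follows the method of \cite{DLS,Ni}.

\begin{Proposition}\label{borel}
For small $\hbar>0$ the shear coordinates of \eqref{eqh} are defined. For suitable branches of the $\zeta_e$, each $\rho_l$ is summable, with asymptotic series $\oint_lP$.
\end{Proposition}

\begin{proof}
Consider a horizontal ray $z\in\mathbb R_+$ which contains no zero of $Q$. The functions $p,q$ and their derivatives are bounded on an $\epsilon$-neighbourhood of it, locally uniformly in the moduli. Substituting $\psi'/\psi=-\hbar^{-1}-p/2+Y$ gives
\[
2\hbar^{-1}Y-Y'=c-pY+Y^2,\qquad c=q+\tfrac14p^2-\tfrac12p'.
\]
The function $Y=\int_0^\infty e^{-\tau/\hbar}F\,\dd\tau$ solves this equation if
\[
F(z,\tau)=\frac12c\Big(z+\frac\tau2\Big)+\frac12\int_0^\tau(F*F-pF)\Big(z+\frac{\tau-\tau_1}2,\tau_1\Big)\dd\tau_1,
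\]
where $*$ is convolution in $\tau$. If $(z,\tau)$ lies in the domain $2\operatorname{dist}(z,\mathbb R_+)+\operatorname{dist}(\tau,\mathbb R_+)<2\epsilon$, then so do all arguments on the right. On this domain the series obtained by iteration is majorized termwise by $m(|\tau|)$, where $m$ is the Borel transform of the solution $M=O(\hbar)$ of $M=K\hbar(1+M+M^2)$ and $K$ is large. Since $M$ is holomorphic at $\hbar=0$, the function $m$ is entire of exponential type.

So $Y$ is summable, and the corresponding $\psi$ is recessive. It follows that $\omega_\gamma=\psi_\gamma'/\psi_\gamma$ is summable on $\gamma$ and in the two adjacent open cells, with series $-s-f'/2$ in the coordinate $z_\gamma$. In a cell, $\omega_2-\omega_1\sim2s\ne0$, so the shear coordinates are defined.

Let $\chi_1,\chi_2,\chi_3$ be recessive solutions at a zero $x$, normalized arbitrarily, with Wronskians $W_{ab}=\chi_a\chi_b(\omega_b-\omega_a)$. Then $\psi_1^2=\chi_1^2W_{23}/(W_{12}W_{31})$. Take a loop around $x$ which starts on $\gamma_1$, and evaluate each $W_{ab}$ at a point of the loop between $\gamma_a$ and $\gamma_b$. This writes $\psi_1^2$ as a product of factors $(\omega_b-\omega_a)^{\pm1}$ and $\exp(\pm\int\omega_av)$, where each integral is over an arc on which $\omega_a$ is summable.

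Now substitute the series for the $\omega_a$. The powers of $s$ at the three intermediate points cancel. The integrals of $P$ combine into the integral along the loop, which ends on the other sheet. The result is
\[
\psi_1^2\sim C\,s^{-1}\exp\Big({-2}\int_xP\Big),
\]
with a numerical constant $C$ which is the same for all Stokes lines. Therefore $e^{2\zeta_e}=\psi_{1'}^2/\psi_1^2$ is the exponential of a summable function with series $2(\int_xP-\int_{x'}P)=\oint_{l_e}P$.
\end{proof}

\subsection{WKB expansion of the Yang--Yang function}

At a zero $x$ of $Q$, let $w=\int_xP$ be the skew-symmetric primitive. For a vector field $D$ on the space of moduli \emph{and} $\hbar$, put
\[
\varpi_x(D)=\res_x\big(Dw\,\dd w+\tfrac14Df\,\dd f\big).
\]

\begin{Lemma}\label{local}
The formal 1-form $\varpi_x$ is closed. For $D=\delta$ tangent to $\Qr$,
\[
\pi\ii\sum_x\varpi_x(\delta)=\sum_{m\ge1}\hbar^m\delta E_m .
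\]
\end{Lemma}

\begin{proof}
In the coordinate $\xi$, equation \eqref{eqh} is $\phi_{\xi\xi}=U\phi$, where
\[
U=\tfrac94\xi\,\hbar^{-2}+Q_1(\xi)\hbar^{-1}-\tfrac12S_B(\xi)=w_\xi^2-\tfrac12\{w,\xi\}.
\]
The first expression shows that $U$ is holomorphic at $\xi=0$. Let $D$ be one of the commuting fields $\partial/\partial A_i$, $\partial/\partial B_i$, $\hbar\partial_\hbar$, and put $\eta=Dw/w_\xi$. This is a series $\sum_{m\ge0}\hbar^m\eta_m$. Its coefficients are $\mu$-invariant, hence meromorphic in $\xi$. Varying the second expression for $U$ gives
\begin{equation}\label{DU}
DU=2U\eta_\xi+U_\xi\eta-\tfrac12\eta_{\xi\xi\xi}=w_\xi^2\big(2\partial_w-\tfrac12\partial_w^3\big)Dw .
\end{equation}

We claim that all $\eta_m$ are holomorphic. Suppose this is known for smaller indices. Then the coefficient of $\hbar^{m-2}$ in the first equality of \eqref{DU} shows that $(2\xi\partial_\xi+1)\eta_m$ is holomorphic. This operator multiplies $\xi^l$ by $2l+1\ne0$, so $\eta_m$ is holomorphic.

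Thus $\res_x(\eta^{(1)}D_2U\,\dd\xi)=0$ for any two such fields $D_1,D_2$, where $\eta^{(1)}$ corresponds to $D_1$. Note that $\partial_wDw=D\log s$ differs from $Df$ by a constant. So the second equality of \eqref{DU} and an integration by parts give
\[
0=\res_x\big(\eta^{(1)}D_2U\,\dd\xi\big)=\res_x\big(2D_1w\,\dd D_2w+\tfrac12D_1f\,\dd D_2f\big)=D_2\varpi_x(D_1)-D_1\varpi_x(D_2).
\]
Hence $\varpi_x$ is closed. In particular,
\begin{equation}\label{euler}
\hbar\partial_\hbar\,\varpi_x(\delta)=\delta\,\varpi_x(\hbar\partial_\hbar).
\end{equation}

Next we show that $\varpi_x(\delta)$ contains only positive powers of $\hbar$. We have $f=O(\hbar)$, and $\delta v=0$ near $x$. So the only other possible coefficients are $\res_x(v\int\delta v_0)$ and $\res_x(v_0\int\delta v_0+v\int\delta v_1)$. Both vanish, because $v_0$ is holomorphic at $x$, $v$ has a double zero there, and $\delta v_1=-\delta S_B/(4v)-Q_1\delta Q_1/(4v^3)$ has at most a double pole.

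By Lemma~\ref{atpoles}, the coefficients of $\hbar\partial_\hbar f\,\dd f$ are meromorphic differentials on $\Ch$ with poles only at the zeros of $Q$. Their residues sum to zero, and so
\[
\pi\ii\sum_x\varpi_x(\hbar\partial_\hbar)=\pi\ii\sum_x\res_x\big(P\,\hbar\partial_\hbar w\big).
\]
For $m\ge1$, the coefficient of $\hbar^m$ on the right is $mE_m$. It remains to compare coefficients in \eqref{euler}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
The form $\Theta_{(T)}$ does not change when $v$ is rescaled. So Theorem~\ref{T1}, applied to $Q/\hbar^2$ and $S=S_B-2Q_1/\hbar$, shows that $\mathcal G(\hbar)$ exists. By Proposition~\ref{borel}, $\delta\mathcal G(\hbar)$ is summable, with series $\langle P,\delta P\rangle-\hbar^{-2}\langle v,\delta v\rangle$. Its integral from a base point is summable as well. It remains to check that this series is the differential of the right-hand side of \eqref{all}.

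By Lemma~\ref{atpoles} and \eqref{triv}, $\delta P$ is holomorphic at $\hat Z$. We may therefore apply Lemma~\ref{RBI} to $P$ and $\delta P$, order by order in $\hbar$. We have
\[
P\wedge\delta P=s^2v\wedge\delta v,\qquad \res_{z_j^{(1)}}P=r_jk_j(\hbar),\qquad \int_{\kappa_j}\delta P=\delta\int_{\kappa_j}\big(P-k_j(\hbar)v\big).
\]
The form $P\int_o\delta P$ has no residue over the double poles, and Lemma~\ref{atpoles} gives its residues over the other poles. Hence
\begin{align}
\langle P,\delta P\rangle={}&-\frac12\int_{\Ch}s^2v\wedge\delta v+\pi\ii\sum_x\res_x(\delta w\,\dd w)\nonumber\\
&+\delta\bigg[\mathcal R\Big(\frac{Q_1}{\hbar v}-qv\Big)+\pi\ii\sum_{j\in J}r_jk_j(\hbar)\int_{\kappa_j}\big(P-k_j(\hbar)v\big)\bigg].\label{PP}
\end{align}
Since $\dd f\wedge\dd\delta f=(f')^2v\wedge\delta v$, Stokes' theorem for $\delta f\,\dd f$ gives
\[
0=-\frac12\int_{\Ch}(f')^2v\wedge\delta v+\pi\ii\sum_x\res_x(\delta f\,\dd f).
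\]
Add one quarter of this identity to \eqref{PP}. Note that $\int f''v\wedge\delta v=\int\dd(f'\delta v)=0$. By \eqref{ric} and \eqref{pairv}, the first line of the right-hand side of \eqref{PP} becomes
\[
\langle uv,\delta v\rangle+\pi\ii\sum_x\varpi_x(\delta)=\frac{\langle v,\delta v\rangle}{\hbar^2}+\frac{\Theta_{(Q_1)}}{\hbar}-12\pi\ii\,\delta\log\tau_B+\sum_{m\ge1}\hbar^m\delta E_m,
\]
where we used \eqref{deftau} and Lemma~\ref{local}. This proves the theorem.
\end{proof}

\subsection{The first terms}\label{s43}

Near a zero, with $z=\xi^{3/2}$, write
\[
p=\frac{p_0}{\xi}+p_1+p_2\xi+\cdots,\qquad q=\frac5{36\xi^3}+\frac{q_0}\xi+q_1+\cdots.
\]
Integration by parts in \eqref{Em} gives
\[
E_1=-\pi\ii\sum_x\res_x\Big(3zv_2+v_1\int v_0\Big),\qquad E_2=-\pi\ii\sum_x\res_x\Big(2zv_3+v_2\int v_0\Big).
\]
Second derivatives in $s_3$ do not contribute to $\res_x(zv_3)$. Modulo such terms, \eqref{ric} gives $2s_3=\frac1{16}(p')^2-\frac5{64}p^4-\frac38p^2q-\frac14q^2$. Using \eqref{first} and $\res_x(\dd z/z)=3$, we find
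\[
E_1=-\frac{5\pi\ii}{24}\sum_xp_1=-\frac{5\pi\ii}{72}\sum_x\res_x\frac{Q_1/v}{z},\qquad
E_2=\frac{\pi\ii}{48}\sum_x\big(14p_0p_2+5p_1^2+10q_1\big).
\]

Suppose now that all $d_j=2$, so that $\mathcal R=0$, and write $\mathcal G\sim\sum\hbar^mG_m$. Since
\[
r_jk_j(\hbar)=\frac{r_j}\hbar+\frac\hbar{8r_j}-\frac{\hbar^3}{128r_j^3}+\cdots,
\]
formula \eqref{all} gives
\begin{align*}
G_{-1}&=\hat G_{(Q_1)}+\pi\ii\sum_jr_j\int_{\kappa_j}v_0,\\
G_0&=-12\pi\ii\log\tau_B+\pi\ii\sum_j\int_{\kappa_j}\Big(r_jv_1-\frac v{8r_j}\Big),\\
G_1&=E_1+\pi\ii\sum_j\int_{\kappa_j}\Big(r_jv_2+\frac{v_0}{8r_j}\Big),\\
G_2&=E_2+\pi\ii\sum_j\int_{\kappa_j}\Big(r_jv_3+\frac{v_1}{8r_j}-\frac v{128r_j^3}\Big).
\end{align*}
By \eqref{first}, and because $\int_{\kappa_j}p''v=0$, the first three lines are the formulas of \cite{Kl}. The fourth is the first term beyond them.

\end{document}
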